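\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Gg}{\mathsf G}
\newcommand{\Hh}{\mathsf H}
\newcommand{\s}{\mathsf s}
\newcommand{\tg}{\mathsf t}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Ls}{\mathcal L_s}
\newcommand{\Conf}{\mathcal C_{S^1}}
\newcommand{\hol}{\mathrm{hol}}

\begin{document}

\title{Inertia Groupoids and Ghost Loops beyond Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study when the classifying space of the inertia groupoid of $\Gg$ is weakly equivalent to the ghost loop space $\Ls B\Gg$. Lupercio and Uribe proved this for orbifolds and conjectured it for topological groupoids. We prove it for all proper and all regular Lie groupoids, among others, and on the fixed points of every finite group of rotations. We show that the conjecture is false in general, already for an analytic flow on the plane. We also prove that it holds for all smooth actions of a Lie group $\Gamma$ if and only if $\Gamma$ has no closed subgroup isomorphic to $\R$ or to $S^1\times\Z$.
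\end{abstract}

\maketitle

\section{Introduction}

A topological groupoid $\Gg$ has two kinds of loops that are invisible in its coarse moduli space $X=\Gg_0/\Gg_1$. The algebraic ones are the arrows whose source and target agree; they are the objects of the \emph{inertia groupoid} $\wedge\Gg$. The topological ones are the maps $S^1\to B\Gg$ whose projection to $X$ is constant; they form the \emph{ghost loop space} $\Ls B\Gg$. Our aim is to find out when the two notions give the same homotopy type.

Lupercio and Uribe \cite{LU} identified $B{\wedge\Gg}$ with a space $\Conf(\Gg)$ of configurations on the circle with labels in $\Gg$. Cutting the circle at a variable point gives an $S^1$-equivariant map
$$\nu:\Conf(\Gg)\longrightarrow\Ls B\Gg .$$
Their main theorem says that $\nu$ is a weak equivalence when $\Gg$ is an orbifold groupoid. In \cite[\S5]{LU} they also compare, for a topological groupoid, the fibers of the two spaces over each point of $B\Gg$, and they conjecture that the equivalence of these fibers is enough to make $\nu$ a weak equivalence.

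Orbifold groupoids are Lie groupoids that are both proper and \'etale. Our first result shows that either condition suffices by itself. Recall that a Lie groupoid is \emph{proper} if $(\s,\tg):\Gg_1\to\Gg_0\times\Gg_0$ is a proper map, and \emph{regular} if the dimension of its orbits is locally constant. Lie groups and Lie groupoids are taken to be Hausdorff and second countable.

\begin{theorem}\label{main}
Let $\Gg$ be one of the following:
\begin{itemize}
\item[(a)] a proper Lie groupoid;
\item[(b)] a regular Lie groupoid;
\item[(c)] a metrizable \'etale groupoid whose orbits contain no nonconstant path, for instance one with countable orbits;
\item[(d)] the groupoid of an algebraic action of a complex reductive group on a smooth affine variety, with the classical topology.
\end{itemize}
Then $\nu^C:\Conf(\Gg)^C\to(\Ls B\Gg)^C$ is a weak equivalence for every finite subgroup $C\subset S^1$. In particular $\nu$ and $ES^1\times_{S^1}\nu$ are weak equivalences.
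\end{theorem}

Thus the isotropy groups may be noncompact, their dimension may jump, and $X$ need not be Hausdorff. The four cases come from one local criterion, Theorem \ref{criterion}. Some hypothesis is needed, because the conjecture is false.

\begin{theorem}\label{counter}
\begin{itemize}
\item[(a)] Let $\Gg$ be the groupoid of the flow $z\cdot t=e^{2\pi i t|z|^2}z$ on $\C$. Then $\Ls B\Gg$ is weakly contractible, while $\Conf(\Gg)$ is weakly equivalent to the disjoint union of a point and infinitely many circles.
\item[(b)] There is an action of the circle on a compact subset of $\R^3$ for which $\nu$ is not surjective on $H_1(-;\Z)$.
\end{itemize}
In both cases $\nu$ is a weak equivalence on the fibers over every point of $B\Gg$.
\end{theorem}

So neither properness nor smoothness can be removed from Theorem \ref{main}(a). These two examples account for all the Lie groups for which the conjecture fails.

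\begin{theorem}\label{groups}
Let $\Gamma$ be a Lie group.
\begin{itemize}
\item[(a)] The map $\nu$ is a weak equivalence for every smooth action of $\Gamma$ on a manifold if and only if $\Gamma$ has no closed subgroup isomorphic to $\R$ or to $S^1\times\Z$.
\item[(b)] It is a weak equivalence for every continuous action of $\Gamma$ on a locally compact metrizable space if and only if $\Gamma$ is discrete.
\end{itemize}
\end{theorem}

The proofs go through a space $W$ of ghost loops equipped with a parallel transport. Holonomy identifies $W$ up to homotopy with $B{\wedge\Gg}$, and any two transports along a loop are joined by a canonical path. What remains is to decide whether a family of ghost loops admits a continuous choice of transport, at least after a deformation. In Section \ref{sectionHH} we deduce that, for the Lie groupoids of Theorem \ref{main}, the Hochschild and cyclic homologies of $\wedge\Gg$ are the ordinary and equivariant homologies of $\Ls B\Gg$.

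We should say what is owed to earlier work. For a group every loop is a ghost loop, and the equivalence is due to Burghelea--Fiedorowicz \cite{BF} and Goodwillie \cite{Goodwillie}. Its refinement to fixed points is due to B\"okstedt--Hsiang--Madsen \cite{BHM}, whose argument we reuse. The plan of contracting linear charts and then gluing is that of \cite{LU}, where Moerdijk is thanked for help with the proof. The space $W$ imitates the familiar comparison of connections on the circle with their holonomies (see \cite[\S4.4]{LU2}), and our use of universal bundles follows Dold \cite{Dold} and Noohi \cite{Noohi}.

The closest later work known to us is on ghost maps for compact Lie group actions, by Rezk \cite[\S5]{Rezk} and Huan \cite[\S2]{Huan}. Huan records Mayer--Vietoris and change of group properties in that setting; these correspond to two parts of Proposition \ref{invariance}. The inertia stack is used as a space of ``hidden loops'' in \cite{BGNX}, and the inertia of a proper Lie groupoid is studied in \cite{FPS}. We know of no earlier proof of the three theorems above.

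\section{Groupoids}

We work with compactly generated spaces, with no separation axiom, and form products, subspaces and mapping spaces in that category. This does not affect weak homotopy types. We write $I=[0,1]$ and $S^1=\R/\Z$, and $\T$ for the group of unit complex numbers.

As in \cite{LU}, the product $gh$ of two arrows is defined when $\tg(g)=\s(h)$. A right action of a group $\Gamma$ on $Z$ has a groupoid $Z\rtimes\Gamma$ with arrows $(z,g):z\to zg$. The space $X$ has the quotient topology, and for $V\subset X$ open, $\Gg_V$ is the full subgroupoid on the objects over $V$. All functors are continuous. A functor $\phi:\Hh\to\Gg$ is an \emph{essential equivalence} if
$$\Hh_1\cong\Hh_0\times_{\Gg_0}\Gg_1\times_{\Gg_0}\Hh_0$$
and the map $\{(g,y)\mid\tg(g)=\phi(y)\}\to\Gg_0$, $(g,y)\mapsto\s(g)$, has local sections. Local sections are always required around every point of the target.

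A \emph{$\Gg$-space} is a space $E$ with an anchor $a:E\to\Gg_0$ and an action $eg$, defined when $a(e)=\s(g)$, with $a(eg)=\tg(g)$. An invariant map $p:E\to B$ is a \emph{principal bundle} if it has local sections and $(e,g)\mapsto(e,eg)$ is a homeomorphism onto $E\times_BE$. We denote by $\langle e,e'\rangle$ the arrow with $e'=e\langle e,e'\rangle$. The anchor induces a continuous map $\pi:B\to X$, and we put
$$\Ls B=\{f:S^1\to B\mid \pi f\text{ is constant}\}.$$

If $P\to E$ is an equivariant map to a principal bundle, then $P\to P/\Gg$ is principal and $P=(P/\Gg)\times_BE$. Indeed, over the domain $U$ of a section $U\to E$ the action gives $P|_U\cong(U\times_EP)\times_{\Gg_0}\Gg_1$, so that $(P/\Gg)|_U=U\times_EP$. We use this without further mention.

\begin{definition}
An \emph{interpolation} on a map $Y\to Z$ is a homotopy $\lambda_u:Y\times_ZY\to Y$ over $Z$ with $\lambda_0(y,y')=y$ and $\lambda_1(y,y')=y'$. The map is \emph{soft} if it has an interpolation and every map from a compact Hausdorff space $T$ to $Z$ lifts to $Y$ locally on $T$. A principal $\Gg$-bundle is \emph{universal} if its anchor has a section and a $\Gg$-equivariant interpolation.
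\end{definition}

Soft maps are weak equivalences, and they are stable under pullback and under passage to free loop spaces (Appendix, Lemma \ref{soft}).

\begin{example}\label{milnor}
Every $\Gg$ has a functorial universal bundle, given by the Haefliger--Milnor construction \cite[\S4.1]{Noohi}. Its points are the sequences $(t_0h_0,t_1h_1,\dots)$ in the infinite join of $\Gg_1$ for which the $h_i$ have a common target. The standard homotopy of \cite[Ch.~4, \S12]{Husemoller} moves $e$ to the even slots, joins it linearly to a copy of $e'$ in the odd slots, and moves that copy back. It only repositions entries and changes weights, so it is an equivariant interpolation.

If $E\Gamma$ is any universal bundle for a group $\Gamma$, then $Z\times E\Gamma$ with the diagonal action is universal for $Z\rtimes\Gamma$.
\end{example}

\section{The inertia groupoid and holonomy}

The inertia groupoid is the groupoid of the conjugation action of $\Gg$ on $\wedge\Gg_0=\{g\mid\s(g)=\tg(g)\}$. Fix a universal bundle $p:E\to B$ and consider the $\Gg$-spaces
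$$\widetilde A=E\times_{\Gg_0}{\wedge\Gg_0},\qquad
\widetilde W=\{\gamma:I\to E\mid a\gamma\text{ is constant},\ p\gamma(0)=p\gamma(1)\},$$
with quotients $A$ and $W$. We will see in the next section that $A$ is a model for $B{\wedge\Gg}$. There are maps
$$A\xleftarrow{\ \hol\ }W\xrightarrow{\ q\ }\Ls B,\qquad
\hol[\gamma]=[\gamma(0),\langle\gamma(0),\gamma(1)\rangle],\quad q[\gamma]=p\gamma .$$

\begin{proposition}\label{holonomy}
For every $\Gg$, the map $\hol$ is a homotopy equivalence and the map $q$ has an interpolation.
\end{proposition}

\begin{proof}
Let $\lambda$ be the equivariant interpolation on $a$. Sending $(e,g)$ to the path $\theta\mapsto\lambda_\theta(e,eg)$ induces a section $\varsigma$ of $\hol$. If $\gamma,\gamma'\in\widetilde W$ both run from $e$ to $eg$, then $\theta\mapsto\lambda_u(\gamma(\theta),\gamma'(\theta))$ has constant anchor and runs from $\lambda_u(e,e)$ to $\lambda_u(e,e)g$. It therefore lies in $\widetilde W$. Taking $\gamma'(\theta)=\lambda_\theta(e,eg)$ gives a homotopy from the identity of $W$ to $\varsigma\circ\hol$.

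Now let $\gamma,\gamma'\in\widetilde W$ satisfy $p\gamma=p\gamma'$, and put
$$\gamma_u(\theta)=\begin{cases}\gamma'(\theta)&\theta\le u,\\
\gamma(\theta)\,\langle\gamma(u),\gamma'(u)\rangle&\theta\ge u.\end{cases}$$
The second line makes sense because $a\gamma$ is constant. The path $\gamma_u$ has constant anchor and covers $p\gamma$, and its class depends only on $[\gamma]$, $[\gamma']$ and $u$. The dependence is continuous because $\widetilde W\to W$ has local sections. Finally $[\gamma_0]=[\gamma]$ and $[\gamma_1]=[\gamma']$.
\end{proof}

\begin{lemma}\label{model}
Up to a zigzag of weak equivalences, the diagram $A\leftarrow W\to\Ls B$ does not depend on the universal bundle.
\end{lemma}

\begin{proof}
If $E$ and $E'$ are universal, so is $E''=E\times_{\Gg_0}E'$, and the projection to $E$ induces a map of diagrams. The map $B''\to B$ is locally a pullback of the anchor of $E'$, so it has local sections. It also has the interpolation $([e,e_0'],[e,e_1'])\mapsto[e,\lambda'_u(e_0',e_1')]$, so it is soft. Now $A''\to A$ is a pullback of $B''\to B$, and $\Ls B''\to\Ls B$ is a pullback of the induced map of free loop spaces. Both are weak equivalences by Lemma \ref{soft}, and then so is $W''\to W$ by Proposition \ref{holonomy}. The same applies to $E'$.
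\end{proof}

\begin{definition}
We say that $\Gg$ has the \emph{ghost property} if $q$ is a weak equivalence for one, and hence for every, universal bundle.
\end{definition}

\section{The configuration space model}

The map $\nu$ is defined on the realization $B\Gg=|\Gg_*|$ of the nerve. To relate it to $q$ we need a universal bundle over this space, and this requires a point-set condition (compare \cite[\S4.2]{Noohi}).

Call $\Gg$ \emph{admissible} if $\Gg_1$ is metrizable and the following holds: for every map $T\to\Gg_0$ with $T$ metrizable, a lift through $\s$ defined on a closed subset extends to a lift on a neighborhood of that subset. Lie groupoids, metrizable \'etale groupoids, and groupoids of Lie group actions on metrizable spaces are admissible (Lemma \ref{admissible}). In this section $\Gg$ is admissible. Our simplicial spaces are then Hausdorff, and realization commutes with their finite limits \cite[\S11]{May}.

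Let $E_n$ be the space of tuples $(h_0,\dots,h_n)$ of arrows with a common target. Faces delete an entry and degeneracies repeat one. Put $E\Gg=|E_*|$. We regard the point $(h_0,\dots,h_n;t_0,\dots,t_n)$ as the step function $e:[0,1)\to\Gg_1$ with value $h_i$ on $[x_i,x_{i+1})$, where $x_i=t_0+\dots+t_{i-1}$. The anchor is the common target, and $\Gg$ acts by right multiplication. The simplicial map
$$(h_0,\dots,h_n)\longmapsto(h_0h_1^{-1},\dots,h_{n-1}h_n^{-1}),$$
which is $\s$ in degree zero, gives $p:E\Gg\to B\Gg$. Thus $p(e)$ is the configuration of the jumps of $e$ in $(0,1)$.

\begin{proposition}
The map $p:E\Gg\to B\Gg$ is a universal bundle.
\end{proposition}

\begin{proof}
The isomorphism $E_*\times_{\Gg_0}\Gg_1\cong E_*\times_{\Gg_*}E_*$ passes to realizations. Local sections of $p$ are built in Lemma \ref{sections}. The identity arrows give a section of the anchor. Consider the simplicial map $(E_*\times_{\Gg_0}E_*)\times\Delta[1]\to E_*$ whose $i$-th entry is $h_i$ or $h_i'$ according as the $i$-th vertex of the simplex of $\Delta[1]$ is $0$ or $1$. Its realization is an equivariant interpolation.
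\end{proof}

We recall some notation from \cite[\S\S3--5]{LU}. The cyclic nerve $\YY_*$ has as $n$-simplices the composable strings $(g_0,\dots,g_n)$ with $\tg(g_n)=\s(g_0)$, and it is isomorphic to the nerve of $\wedge\Gg$. We take $\Conf(\Gg)=|\YY_*|$, with the topology of the realization. The point $(g_0,\dots,g_n;t_0,\dots,t_n)$ is the configuration $\alpha$ with label $g_i$ at $x_i\in S^1$. The circle acts by rotation, and $\nu(\alpha)(\theta)\in B\Gg$ is the configuration $x\mapsto\alpha(\theta+x)$ on $(0,1)$.

\begin{proposition}\label{comparison}
For the bundle $E\Gg$ there is a homeomorphism $A\cong\Conf(\Gg)$ under which $\nu$ is the composite of a section of $\hol$ with $q$. Moreover the following are equivalent:
\begin{itemize}
\item[(i)] $\Gg$ has the ghost property;
\item[(ii)] $\nu$ is a weak equivalence;
\item[(iii)] $\nu^C$ is a weak equivalence for every finite subgroup $C\subset S^1$.
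\end{itemize}
\end{proposition}

\begin{proof}
Forgetting $g_0$ is a simplicial map $\YY_*\to\Gg_*$. The simplicial map
$$(h_0,\dots,h_n;g)\longmapsto(h_ng^{-1}h_0^{-1},\,h_0h_1^{-1},\dots,h_{n-1}h_n^{-1})$$
identifies $E_*\times_{\Gg_0}{\wedge\Gg_0}$ with $\YY_*\times_{\Gg_*}E_*$. Hence $\widetilde A$ is the pullback of $E\Gg$ to $\Conf(\Gg)$, and $A\cong\Conf(\Gg)$. Concretely, given $(e,g)$, extend $e$ to a step function $\hat e$ on $\R$ by $\hat e(x+1)=\hat e(x)g$. Its jumps are periodic, and they form the configuration $\alpha$ corresponding to $[e,g]$.

For $\theta\in\R$ and $r\ge1$ define $e_{\theta,r}\in E\Gg$ by $e_{\theta,r}(x)=\hat e(\theta+rx)$. This is continuous in $(e,g,\theta,r)$. To see it, work on $(E_n\times_{\Gg_0}{\wedge\Gg_0})\times\Delta_n$, where $\hat e$ has steps $[x_j,x_{j+1})$, $j\in\Z$, whose ends and values vary continuously. The conditions $x_j\le\theta\le x_{j+1}$ and $x_k\le\theta+r\le x_{k+1}$ define a locally finite closed cover, and on each of its members $e_{\theta,r}$ factors continuously through $E_{k-j}\times\Delta_{k-j}$.

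The anchor of $e_{\theta,r}$ is $a(e)$, and $e_{\theta+1,r}=e_{\theta,r}\,g$. So the formula $\nu_r(\alpha)(\theta)=p(e_{\theta,r})$ defines a homotopy of maps $\nu_r:\Conf(\Gg)\to\Ls B\Gg$ with $\nu_1=\nu$. The paths $\theta\mapsto e_{\theta,1}$ run from $e$ to $eg$ and give the required section of $\hol$. By Proposition \ref{holonomy} this section is a homotopy equivalence, so (i) and (ii) are equivalent.

Clearly (iii) implies (ii). Conversely, let $C$ have order $m$. Edgewise subdivision \cite[\S\S1--2]{BHM} identifies $|\YY_*|$ equivariantly with the realization of $[n]\mapsto\YY_{m(n+1)-1}$, on which $C$ permutes $m$ blocks cyclically. The fixed simplices are the $m$-fold repetitions of simplices of $\YY_*$. Hence $\alpha\mapsto\alpha(m\,\cdot)$ is a homeomorphism $\Conf(\Gg)\cong\Conf(\Gg)^C$. Likewise $f\mapsto f(m\,\cdot)$ is a homeomorphism $\Ls B\Gg\cong(\Ls B\Gg)^C$. These turn $\nu^C$ into $\nu_m$, which is homotopic to $\nu$.
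\end{proof}

\begin{rem}
One cannot allow $C=S^1$. For $\Gg=\Z/2$ the two fixed point spaces are a point and $B\Z/2$.
\end{rem}

\section{The ghost loop space}

We return to arbitrary topological groupoids. We say that $\Gg$ is \emph{dominated} by $\Hh$ if there are functors $r:\Gg\to\Hh$ and $i:\Hh\to\Gg$ and a continuous family of functors $h_u:\Gg\to\Gg$, $u\in I$, with $h_0=ir$ and $h_1=\mathrm{id}$. An open cover is \emph{basis-like} if the intersection of any two members is a union of members.

\begin{proposition}\label{invariance}
\begin{itemize}
\item[(a)] If $\phi:\Hh\to\Gg$ is an essential equivalence, then $\Hh$ has the ghost property if and only if $\Gg$ has it.
\item[(b)] If $\Gg$ is dominated by a groupoid with the ghost property, then $\Gg$ has it.
\item[(c)] If $\Gg_V$ has the ghost property for every $V$ in a basis-like open cover of $X$, then $\Gg$ has it.
\end{itemize}
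\end{proposition}

\begin{proof}
(a) For a principal $\Gg$-bundle $P\to T$, the space $\phi^*P=P\times_{\Gg_0}\Hh_0$ is a principal $\Hh$-bundle over the same base. The first condition on $\phi$ makes the action principal, and the second lets us move a local section of $P$ into $\phi^*P$. If $E$ is universal then so is $\phi^*E$, and $\widetilde W(\phi^*E)=\phi^*\widetilde W(E)$. Since $\phi$ is bijective on orbits, the two bundles give the same map $q:W\to\Ls B$.

(b) Use the functorial bundles of Example \ref{milnor}. The functors $r$ and $i$ induce maps of arrows $q_\Gg\to q_\Hh\to q_\Gg$, and $h_u$ induces a homotopy from the composite to the identity, on both $W$ and $\Ls B$. So on components and on homotopy groups $q_\Gg$ is a retract of a bijection, hence a bijection.

(c) The map $\Ls B\to X$, $f\mapsto\pi f(0)$, is continuous, so the cover pulls back to a basis-like open cover of $\Ls B$. Over the preimage of $V$ the map $q$ is the one belonging to $\Gg_V$ and the restricted bundle. By McCord's theorem \cite[Thm.~6]{McCord}, a map that is a weak equivalence over each member of a basis-like open cover is a weak equivalence.
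\end{proof}

For an open set $N\subset\Gg_0$, let $R_N\subset N\times N$ be the space of pairs that can be joined by a path lying in $N$ and in a single orbit.

\begin{definition}
The groupoid $\Gg$ is \emph{tame} if $\Gg_0$ is covered by open sets $N$ admitting a continuous map $\beta:R_N\to\Gg_1$ with $\beta(x,y):x\to y$.
\end{definition}

If the orbits contain no nonconstant path, then $R_N$ is the diagonal and $\Gg$ is tame. This applies to topological groups. It also applies when $\Gg_0$ is Hausdorff and the orbits are countable, because a countable connected compact Hausdorff space is a point.

\begin{lemma}\label{tame}
If $\Gg$ is tame then $q$ is soft.
\end{lemma}

\begin{proof}
By Proposition \ref{holonomy} only the local lifts are missing. Let $f:T\times I\to B$ be a family of ghost loops and fix $k_0\in T$. Call a lift of $f$ to $E$ over a set $U\times J$ \emph{flat} if its anchor does not depend on the second variable.

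Each $(k_0,\theta_0)$ has a neighborhood $U\times J$, with $J$ an interval, carrying a lift $\sigma$ such that $c=a\sigma$ takes values in one of the sets $N$. Each path $c(k,-)$ lies in one orbit, so
$$(k,\theta)\longmapsto\sigma(k,\theta)\,\beta\big(c(k,\theta),c(k,\theta_0)\big)$$
is defined, and it is a flat lift. By compactness of $I$ there are a neighborhood $U$ of $k_0$, a subdivision $0=\theta_0<\dots<\theta_m=1$, and flat lifts $\sigma_j$ over $U\times[\theta_{j-1},\theta_j]$. For $j=1,\dots,m-1$ in turn, replace $\sigma_{j+1}(k,\theta)$ by
$$\sigma_{j+1}(k,\theta)\,\langle\sigma_{j+1}(k,\theta_j),\sigma_j(k,\theta_j)\rangle.$$
The lifts now glue to a flat lift over $U\times I$, which is a map $U\to\widetilde W$ covering $f$.
\end{proof}

Combining this lemma with the three parts of Proposition \ref{invariance} we obtain our criterion.

\begin{theorem}\label{criterion}
Let $\Gg$ be a topological groupoid. Suppose that $X$ has a basis-like open cover such that, for each member $V$, there is an essential equivalence $\Hh\to\Gg_V$ with $\Hh$ dominated by a tame groupoid. Then $\Gg$ has the ghost property.
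\end{theorem}

The basic example of such an $\Hh$ is $D\rtimes H$, where $D$ is an invariant subset of a linear representation of $H$ that is star-shaped about $0$. Scalar multiplication shows that it is dominated by the group $H$.

\subsection{Lie groupoids}

\begin{lemma}\label{regular}
A regular Lie groupoid is tame.
\end{lemma}

\begin{proof}
Near $x\in\Gg_0$ let $n=\dim\Gg_0$ and let $k$ be the dimension of the orbits. The components of the orbits are the leaves of a foliation. Choose a neighborhood $N'$ of $x$ and a submersion $\tau:N'\to\R^{n-k}$ whose fibers are the plaques. For every object $y$, the map $\tau\tg$ is locally constant on the second countable manifold $\s^{-1}(y)\cap\tg^{-1}(N')$. So $\tau$ takes countably many values on the part of an orbit inside $N'$, and it is constant along any path in that part. Hence $R_N\subset N\times_\tau N$ for every open $N\subset N'$.

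Near the identity arrow of $x$, take coordinates in which $\s$ is a projection and the identities form the zero section. There $\tau\tg=\tau\s$, so $(\s,\tg)$ takes values in the manifold $N'\times_\tau N'$, of dimension $n+k$. The rank of $(\s,\tg)$ is also $n+k$, because $\s$ is a submersion and $\tg$ has rank $k$ on its fibers. So $(\s,\tg)$ has a section near $(x,x)$. For small $N$ its domain contains $N\times_\tau N$.
\end{proof}

\begin{rem}
This proof does not need $\Gg_1$ to be Hausdorff. So non-Hausdorff regular groupoids also have the ghost property, with the Haefliger--Milnor classifying space.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
All these groupoids are admissible, so by Proposition \ref{comparison} it suffices to verify the hypothesis of Theorem \ref{criterion}. In cases (b) and (c) the groupoid is itself tame.

In case (a), let $O$ be the orbit of $x$ and $\mathcal N$ its normal bundle, on which $\Gg|_O$ acts linearly. We use the linearization theorem of Weinstein and Zung, in the form \cite[Thm.~1]{CS}: the restriction of $\Gg$ to some neighborhood of $O$ is isomorphic to the restriction of $\mathcal N\rtimes\Gg|_O$ to some neighborhood of the zero section, by an isomorphism that is the identity on $\Gg|_O$.

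The isotropy group $G_x$ is compact, so the fiber $\mathcal N_x$ has an invariant norm. For small $\epsilon$ the open ball $D_\epsilon\subset\mathcal N_x$ corresponds to a submanifold $S_\epsilon\subset\Gg_0$ with $\Gg|_{S_\epsilon}\cong D_\epsilon\rtimes G_x$. The orbits of the linear model project submersively to $O$, so $S_\epsilon$ is transverse to the orbits it meets. Therefore $\s:\tg^{-1}(S_\epsilon)\to\Gg_0$ is a submersion. It follows that the image $V_\epsilon$ of $S_\epsilon$ in $X$ is open and that $\Gg|_{S_\epsilon}\to\Gg_{V_\epsilon}$ is an essential equivalence. The sets $V_\epsilon$ form a neighborhood basis at $[x]$. Letting $x$ vary gives the required cover.

In case (d), let $\Gamma$ act on $Y$. Each point of the affine quotient $Y/\!\!/\Gamma$ is the image of a closed orbit, with reductive stabilizer $H$ and normal representation $\mathcal N$. We use Luna's slice theorem \cite{Luna}, read in the classical topology, where \'etale maps are local homeomorphisms. It identifies a neighborhood of this point with a neighborhood of $0$ in $\mathcal N/\!\!/H$, and identifies the parts of $Y$ and of $\mathcal N\times_H\Gamma$ over these neighborhoods as $\Gamma$-spaces.

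Let $f_1,\dots,f_l$ be homogeneous generators of positive degree of $\C[\mathcal N]^H$. The sets $D_\epsilon=\{|f_j|<\epsilon\text{ for all }j\}$ are invariant and star-shaped, and they are the preimages of a neighborhood basis of $0$ in $\mathcal N/\!\!/H$. The functor $D_\epsilon\rtimes H\to(D_\epsilon\times_H\Gamma)\rtimes\Gamma$ is an essential equivalence, because $\Gamma\to H\backslash\Gamma$ has local sections. We obtain a basis of $Y/\!\!/\Gamma$ whose preimage under $X\to Y/\!\!/\Gamma$ is the required cover.
\end{proof}

\subsection{Two counterexamples}

Here we prove Theorem \ref{counter}. We begin with the assertion on fibers. Let $\Gg=Z\rtimes\Gamma$, with $\Gamma$ a Lie group and $Z$ metrizable. Suppose that $\Gamma_x\backslash\Gamma\to x\Gamma$ is a homeomorphism for every $x$. This holds in both examples, where $\Gamma_x\backslash\Gamma$ is compact. Then $E\Gg=Z\times E\Gamma$ and $\pi^{-1}[x]=E\Gamma/\Gamma_x$. On the fibers over $[x,e]\in B\Gg$, the map $\nu$ is a map $\Gamma_x\to\Omega(E\Gamma/\Gamma_x)$. By Proposition \ref{comparison} it sends $g$ to the projection of a path from $e$ to $eg$ that depends continuously on $g$. Since $E\Gamma\to E\Gamma/\Gamma_x$ is a fiber bundle with contractible total space, this is a weak equivalence.

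\begin{proof}[Proof of Theorem \ref{counter}(a)]
The group $\R$ acting on itself is a universal bundle over a point, with the affine interpolation. So $E=\C\times\R$ is universal for $\Gg$, and by Lemma \ref{model} and Proposition \ref{comparison} we may compute with it. The global section $z\mapsto(z,0)$ gives $B=\C$ and
$$A={\wedge\Gg_0}=\{(z,t)\mid t|z|^2\in\Z\}.$$
The integer $n=t|z|^2$ is locally constant on $A$. The piece $n=0$ is a plane together with a line crossing it, and is contractible. Each piece $n\ne0$ is homeomorphic to $\C\setminus\{0\}$. On the other hand, the orbits are the sets $|z|=\mathrm{const}$. So $\Ls B$ is the space of loops in $\C$ of constant modulus, and scalar multiplication contracts it.
\end{proof}

The second example uses infinite products of loops, as in the Hawaiian earring. Put
$$F=\{0\}\cup\{1/n\mid n\ge1\},\qquad J_n=\big(\tfrac1{n+1},\tfrac1n\big),\qquad\rho(y)=\mathrm{dist}(y,F),$$
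and let $\T$ act on the chain of shrinking spheres
\begin{equation}\label{chain}
Z=\{(z,y)\in\C\times I\mid |z|=\rho(y)\}\qquad\text{by}\qquad(z,y)\zeta=(\zeta^2z,y).
\end{equation}
The coarse space is $I$. The isotropy group is $\T$ over $F$ and $\{\pm1\}$ elsewhere.

\begin{proof}[Proof of Theorem \ref{counter}(b)]
Let $\Gg=Z\rtimes\T$ and $B=B\Gg=(Z\times E\T)/\T$. By Proposition \ref{comparison} it suffices to show that $q$ is not surjective on $H_1$. Since $\T$ is abelian, the height and the holonomy define a continuous map
$$(y,\zeta):W\longrightarrow\Theta=(I\times\{\pm1\})\cup(F\times\T).$$
Over $J_n$ the groupoid is isomorphic to a regular Lie groupoid, so $q$ is soft there. Its fibers are then path connected and compact families lift. Hence $\zeta$ descends to a continuous sign $\epsilon=\pm1$ on the part of $\Ls B$ over $J_n$.

Let $\phi_n:I\to I$ be the continuous function equal to $0$ to the left of $J_n$, equal to $1$ to its right, and affine on $J_n$. Define $\omega_n:\Ls B\to\R/\Z$ to be $\phi_n(y)$ where $y\in J_n$ and $\epsilon=-1$, and $0$ elsewhere. It is continuous because $\phi_n$ is an integer outside $J_n$. It induces a homomorphism $w_n:H_1(\Ls B)\to\Z$.

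\emph{Every sequence $(b_n)$ of zeros and ones is $(w_n(\xi))$ for some class $\xi$.} Fix $e_0\in E\T$ and map $Z$ to $B$ by $x\mapsto[x,e_0]$. Consider the ghost loops
$$c_y(\theta)=(\rho(y)e^{2\pi ib_n\theta},y)\quad(y\in J_n),\qquad c_y(\theta)=(0,y)\quad(y\in F).$$
They depend continuously on $y\in I$, because $\rho$ vanishes on $F$. For $y\in J_n$ the loop $c_y$ lifts to the path $\theta\mapsto((\rho(y),y),e_0e^{-\pi ib_n\theta})$ of $\widetilde W$, so $\epsilon(c_y)=(-1)^{b_n}$. Follow $c_y$ from $y=0$ to $y=1$, and return along the family attached to the zero sequence. This is a loop in $\Ls B$ on which $\omega_n$ has degree $b_n$.

\emph{For $\xi$ in the image of $q_*$ the sequence $w_n(\xi)$ is eventually constant.} It is enough to consider a loop in $W$. Let $u\mapsto(y(u),\zeta(u))$ be its image in $\Theta$. On the open set where $\zeta(u)\ne\pm1$, the function $y(u)$ has values in the totally disconnected set $F$, so it is locally constant. It therefore takes finitely many values on the compact set where $\zeta(u)=\pm i$. Thus for large $n$ the loop avoids the two points $(1/n,\pm i)$. On the complement of these points in $\Theta$ define
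$$\Psi_n(y,\zeta)=\begin{cases}\phi_n(y)-\phi_{n-1}(y)&\mathrm{Re}\,\zeta<0,\\0&\mathrm{Re}\,\zeta\ge0.\end{cases}$$
This function is continuous, because $\phi_n-\phi_{n-1}$ vanishes on $F\setminus\{1/n\}$. Along our loop it is a real-valued lift of $(\omega_n-\omega_{n-1})\circ q$. So $w_n=w_{n-1}$ on this loop.

Hence the class attached to the sequence $0,1,0,1,\dots$ is not in the image of $q_*$.
\end{proof}

\subsection{Actions of Lie groups}

Let $\Gamma$ be a Lie group whose identity component $K$ is compact, and let it act smoothly on $M$. Take $E=M\times E\Gamma$, where $E\Gamma$ is any universal bundle for $\Gamma$. For a coset $\delta\in\Gamma/K$ put
\begin{align*}
W(\delta)&=\{\gamma:I\to E\mid a\gamma\text{ is constant},\ \gamma(1)\in\gamma(0)\delta\}/K,\\
L(\delta)&=\{c:I\to E/K\mid c\text{ is constant in }M/K,\ c(1)=c(0)\delta\},
\end{align*}
and let $q(\delta):W(\delta)\to L(\delta)$ be the projection. This map is unchanged if $\Gamma$ is replaced by an open subgroup containing $\delta$, for which $E\Gamma$ is still universal. It is also unchanged if $M$ is replaced by an invariant subspace containing
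$$M_\delta=\{x\in M\mid x\delta=xK\}.$$

\begin{lemma}\label{sectors}
The groupoid $M\rtimes\Gamma$ has the ghost property if and only if every $q(\delta)$ is a weak equivalence.
\end{lemma}

\begin{proof}
The map $E/K\to B$ is a covering with group $\Gamma/K$. Pull it back to $\Ls B$ by evaluation at $0$. By unique path lifting, the resulting covering is the space of lifts $c:I\to E/K$ of ghost loops. The image of such a $c$ in the Hausdorff space $M/K$ lies in an orbit of the countable group $\Gamma/K$, so it is a point. The covering is therefore $\coprod_\delta L(\delta)$, and its pullback to $W$ is $\widetilde W/K=\coprod_\delta W(\delta)$. Finally, a map is a weak equivalence exactly when its pullback along a surjective covering is one.
\end{proof}

Let $M^{\rm reg}$ be the set of points near which the dimension of the orbits is constant. It is open and $\Gamma$-invariant.

\begin{lemma}\label{weights}
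Suppose that $\Gamma$ has no closed subgroup isomorphic to $\T\times\Z$, and that $\delta$ has infinite order. Then $M_\delta\subset M^{\rm reg}$.
\end{lemma}

\begin{proof}
No element $g'\in\delta^m$ with $m\ge1$ centralizes a circle $S\subset K$. Otherwise the compact sets $Sg'^{\,n}$, $n\in\Z$, which lie in distinct components of $\Gamma$, would form a closed subgroup $\T\times\Z$.

Let $x\in M_\delta$ and choose $g\in\delta$ fixing $x$. The semisimple group $[K,K]$ has finite outer automorphism group, so it is centralized by $g^mk$ for some $m\ge1$ and $k\in K$. It therefore contains no circle, and $K$ is a torus. The map $\mathrm{Ad}(g)$ preserves the integral lattice of $K$. If one of its eigenvalues were a root of unity, a power of it would fix a nonzero lattice vector, and a power of $g$ would centralize a circle. So no eigenvalue is a root of unity.

Let $Q$ be the identity component of $K_x$. The element $g$ normalizes the torus $Q$ and acts on $T_xM$, so it permutes the finitely many weights of $Q$ on $T_xM\otimes\C$. A power of $g$ fixes all of them. The Lie algebra of $Q$ is an $\mathrm{Ad}(g)$-invariant subspace, so by the previous paragraph all the weights vanish. Thus $Q$ acts trivially on $T_xM$ and, being compact, on a neighborhood of $x$. The orbits near $x$ then have dimension at most $\dim K-\dim Q=\dim xK$. By lower semicontinuity they have exactly this dimension.
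\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
We use two general facts. First, a noncompact connected Lie group has a closed subgroup isomorphic to $\R$ \cite{Iwasawa}. Second, if $H\subset\Gamma$ is closed and $Y$ is an $H$-space, then $Y\rtimes H\to(Y\times_H\Gamma)\rtimes\Gamma$ is an essential equivalence. By Proposition \ref{invariance}(a), a counterexample for $H$ then induces one for $\Gamma$. The induced space is a smooth $\Gamma$-manifold if $Y$ is a smooth $H$-manifold, and it is locally compact and metrizable if $Y$ is compact and metrizable.

(a) Suppose that $\Gamma$ has neither of the two subgroups. Then $K$ is compact, and we check each $q(\delta)$. If $\delta$ has finite order, it generates a compact open subgroup of $\Gamma$. The action groupoid of that subgroup is proper, so $q(\delta)$ is a weak equivalence by Theorem \ref{main}(a) and Lemma \ref{sectors}. If $\delta$ has infinite order, Lemma \ref{weights} allows us to replace $M$ by $M^{\rm reg}$, and Theorem \ref{main}(b) applies in the same way. By Lemma \ref{sectors}, $M\rtimes\Gamma$ has the ghost property.

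For the converse we need smooth counterexamples for $\R$ and for $\T\times\Z$. The first is Theorem \ref{counter}(a). For the second, choose a smooth nonnegative function $f$ on $\C\times\R$ whose zero set is the space $Z$ of \eqref{chain}. By averaging we may assume it invariant under rotations of $\C$. Let $\T\times\Z$ act on $M=\C\times\R\times\R$ by
$$(z,y,v)(\zeta,n)=(\zeta^2z,\;y,\;v+nf(z,y)).$$
Use the universal bundle $E\T\times\R$, with $\Z$ acting by translation on $\R$, and take $\delta=\T\times\{1\}$. Then $M_\delta=Z\times\R$, and $\Z$ acts trivially on this set. Hence $q(\delta)=q'\times\mathrm{id}_P$, where $q'$ is the map $q$ of $(Z\times\R)\rtimes\T$ and $P$ is the convex space of paths $b:I\to\R$ with $b(1)=b(0)+1$. The groupoid $(Z\times\R)\rtimes\T$ dominates $Z\rtimes\T$. So $q'$ is not a weak equivalence, by Theorem \ref{counter}(b) and Proposition \ref{invariance}(b). By Lemma \ref{sectors} the action does not have the ghost property.

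(b) A discrete Lie group is countable, and Theorem \ref{main}(c) applies. A Lie group of positive dimension has a closed subgroup isomorphic to $\R$ or to $\T$, and we induce the corresponding example of Theorem \ref{counter}.
\end{proof}

\begin{example}
Besides the compact and the discrete groups, the condition in Theorem \ref{groups}(a) holds for $\T^2\rtimes\Z$ when $\Z$ acts by a hyperbolic matrix. It fails when the matrix is unipotent or has finite order.
\end{example}

\section{Hochschild and cyclic homology}\label{sectionHH}

Following \cite[\S6]{LU}, let $HH_*(\wedge\Gg_*)$ and $HC_*(\wedge\Gg_*)$ be the Hochschild and cyclic homologies of the singular chains of the cyclic space $\wedge\Gg_*\cong\YY_*$, with coefficients in a commutative ring. For a cyclic space whose degeneracies are closed cofibrations, these are the ordinary and the $S^1$-equivariant homology of its realization; see \cite{BF} and \cite[App.~A]{Segal}.

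For a Lie groupoid this condition holds, although $\wedge\Gg_0$ may be singular. A tubular neighborhood along the fibers of $\s$ shows that $\Gg_0\to\Gg_1$ is a closed fiberwise cofibration over $\Gg_0$. The face $d_{i+1}$ and the coordinate $g_{i+1}$ identify $\YY_{n+1}$ with $\YY_n\times_{\Gg_0}\Gg_1$, and the $i$-th degeneracy becomes the pullback of that fiberwise cofibration. So Theorem \ref{main} gives the following.

\begin{cor}
For $\Gg$ as in Theorem \ref{main}(a), (b) or (d) there are canonical isomorphisms
$$HH_*(\wedge\Gg_*)\cong H_*(\Ls B\Gg),\qquad HC_*(\wedge\Gg_*)\cong H_*^{S^1}(\Ls B\Gg).$$
\end{cor}

For the flow of Theorem \ref{counter}(a) both isomorphisms fail in degree zero.

\section{Appendix}

We collect here the point-set arguments used above. They adapt classical methods: that of Dold \cite{Dold} for soft maps, and induction over skeleta, as for the bar construction of a group, for local sections.

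\subsection{Soft maps}

\begin{lemma}\label{soft}
Let $Y\to Z$ be soft. Then every map from a compact Hausdorff space $T$ to $Z$ lifts to $Y$, and $Y\to Z$ is a weak equivalence. Its pullbacks and the induced map of free loop spaces are soft.
\end{lemma}

\begin{proof}
Choose lifts $l_j$ on open sets $U_1,\dots,U_m\subset T$, and closed sets $T_j\subset U_j$ covering $T$. Suppose that $l$ is a lift on an open set $U\supset T_1\cup\dots\cup T_{j-1}$. Take $\varphi:T\to I$ with support in $U_j$ and equal to $1$ on an open set $N\supset T_j$. Use $l$ on $U\setminus\mathrm{supp}\,\varphi$, use $\lambda_\varphi(l,l_j)$ on $U\cap U_j$, and use $l_j$ on $N$. These agree on overlaps and define a lift on $U\cup N$. By induction we get a lift on $T$.

Now take a map $D^k\to Z$ with a given lift on $\partial D^k$. Choose any lift on $D^k$, and attach on a collar the interpolation between its boundary values and the given ones. The result extends the given lift, and its projection is homotopic to the original map relative to the boundary. So $Y\to Z$ is a weak equivalence.

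The assertion on pullbacks is immediate. For free loop spaces, interpolate pointwise and apply the lifting property to $T\times S^1$.
\end{proof}

\subsection{Local sections}

\begin{lemma}\label{admissible}
Lie groupoids, metrizable \'etale groupoids, and the groupoids $Z\rtimes\Gamma$ with $Z$ metrizable and $\Gamma$ a Lie group, are admissible.
\end{lemma}

\begin{proof}
For a Lie groupoid take a closed embedding $j:\Gg_1\to\R^N$. Then $(\s,j)$ embeds $\Gg_1$ in $\Gg_0\times\R^N$. Since $\s$ is a submersion, the normal spaces of its fibers in $\R^N$ give a tubular neighborhood that retracts onto $\Gg_1$ over $\Gg_0$. Extend the $\R^N$-component of a lift by Tietze's theorem, and retract. In the \'etale case the lifts are the sections of a sheaf on $T$, and a section over a closed subset of a paracompact space extends to a neighborhood. In the last case a lift is a map to $\Gamma$, which is an absolute neighborhood retract.
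\end{proof}

\begin{lemma}\label{sections}
If $\Gg$ is admissible then $p:E\Gg\to B\Gg$ has local sections.
\end{lemma}

\begin{proof}
The skeleton $B^{(n)}$ is obtained from $B^{(n-1)}$ by attaching $\Gg_n\times\Delta_n$ along the closed subset
$$C_n=(\mathrm{Deg}\,\Gg_n\times\Delta_n)\cup(\Gg_n\times\partial\Delta_n),$$
where $\mathrm{Deg}\,\Gg_n$ is the set of degenerate simplices. The characteristic map $\chi_n$ has a lift $\kappa_n:\Gg_n\times\Delta_n\to E\Gg$, given by $h_i=g_{i+1}\cdots g_n$ with $h_n$ an identity. A given point of $B\Gg$ lies in $U_m=B^{(m)}\setminus B^{(m-1)}$ for some $m$, and $\kappa_m$ defines a section $\sigma$ over $U_m$.

Suppose that $\sigma$ is defined on an open set $U_{n-1}\subset B^{(n-1)}$, and let $U'=C_n\cap\chi_n^{-1}(U_{n-1})$. On $U'$ we have $\sigma\chi_n=\kappa_n\,g$, where $g=\langle\kappa_n,\sigma\chi_n\rangle$ is a continuous lift of $a\kappa_n$ through $\s$. The set $U'$ is closed in
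$$T=U'\cup\big((\Gg_n\times\Delta_n)\setminus C_n\big),$$
which is metrizable and open in $\Gg_n\times\Delta_n$. So $g$ extends to a lift of $a\kappa_n$ on an open set $U''\subset T$ containing $U'$. Since $U''\cap C_n=U'$, the set $U_n=U_{n-1}\cup\chi_n(U'')$ is open in $B^{(n)}$ and meets $B^{(n-1)}$ in $U_{n-1}$. The map $\kappa_n\,g$ extends $\sigma$ continuously over $U_n$. As $B\Gg$ is the colimit of its skeleta, $\bigcup_nU_n$ is open and $\sigma$ is continuous on it.
\end{proof}

\end{document}
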